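\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title{Schur polynomials which are reducible in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\vspace{0.5cm}
\noindent\textbf{\textit{Abstract}}: Dvornicich, Zannier and Rajan have shown that, in characteristic $0$, a Schur polynomial in at least three variables is irreducible unless it has an obvious factor. We solve the same problem in characteristic $p$, for all primes $p$, all partitions and any number $n\geq3$ of variables. Up to duality, the exceptions form three infinite families and one isolated example. The proof combines B\'ezout's Theorem with a study of the roots of a generic lacunary polynomial. It does not use the classification of finite simple groups.
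\vspace{0.4cm}\hrule

\section{Introduction}

The irreducibility of Schur polynomials over $\mathbb{C}$ is settled in \cite{DZ} and \cite{Raj}. Monge \cite{Mon} proved an analogue in characteristic $p$ for three variables and exponents which are distinct modulo $p$. He also gave Schur polynomials which split into linear factors. Here we determine all the Schur polynomials which are reducible in characteristic $p$.

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\geq3$. The letter $q$ always denotes a power of $p$ greater than $1$. We write $e_i$ and $h_i$ for the elementary and the complete symmetric polynomials.

\begin{definition}
For a set $A=\{a_1<\dots<a_n\}$ of nonnegative integers, we put
$$V_A=\det\bigl(x_i^{a_j}\bigr)_{1\leq i,j\leq n},\qquad S_A=\frac{V_A}{\prod_{i<j}(x_j-x_i)}\in k[x_1,\dots,x_n].$$
We say that $A$ is normalized if $a_1=0$ and $\gcd(a_2,\dots,a_n)=1$.
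\end{definition}

Thus $S_A$ is the Schur polynomial of the partition $(a_n-n+1,\dots,a_2-1,a_1)$. For instance, $S_A=h_{N-n+1}$ if $A=\{0,1,\dots,n-2,N\}$.

\begin{remark}
If $a_1>0$, then $x_1\cdots x_n$ divides $S_A$. If $d>1$ divides all the $a_j$, then every $(x_i^d-x_j^d)/(x_i-x_j)$ divides $S_A$. So $S_A$ is reducible if $A$ is not normalized.
\end{remark}

In the sequel, $A$ is normalized and $N=a_n$. Then $S_A$ has degree $N-n+1$ in each variable and is divisible by no variable. The \emph{dual} of $A$ is $A^*=\{N-a : a\in A\}$. Replacing $x_i$ by $1/x_i$, we see that $S_A$ is reducible if and only if $S_{A^*}$ is.

\begin{proposition}\label{examples}
Assume that $N\geq n+1$. Then $S_A$ is reducible in each of the following cases:
\begin{enumerate}
\item all the nonzero elements of $A$ belong to $\{1,p,p^2,\dots\}$;
\item for some $q$, we have $A\subset\left\{\frac{q^j-1}{q-1} : j\geq0\right\}$ and $A\neq\{0,1,q+1\}$;
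\item $A=\{0,1,q,q+1\}$ for some $q$;
\item $p=2$ and $A=\{0,1,6\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first three cases, we give a nonconstant factor whose degree in $x_n$ is less than $N-n+1$.

In case 1, we take $x_1+x_2-x_3-x_4$ if $n\geq4$. If $n=3$, we take $x_3-\kappa x_1-(1-\kappa)x_2$ with $\kappa\in\F_N\setminus\{0,1\}$.

In case 2, put $x_i=y_i^{q-1}$. The monomials $y_ix_i^a$ are additive in $y_i$, so $V_A$ vanishes for $y_3=y_1+y_2$. This gives a factor of $S_A$ which involves only $x_1,x_2,x_3$ and has degree at most $q-1$ in $x_3$. It is suitable because $n\geq4$ or $N\geq q^2+q+1$.

In case 3, assume that the cross-ratio of the $x_i$ is a given $\kappa\in\F_q\setminus\{0,1\}$. Then one homography sends each $x_i$ to $x_i^q$, so $V_A=0$. This gives a factor of degree $1$ in $x_4$.

In case 4, $S_A=h_4=(e_1^2+\omega e_2)(e_1^2+\omega^2e_2)$ where $\omega^2+\omega+1=0$.
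\end{proof}

Our result is that this list is complete.

\begin{theorem}\label{main}
Let $A$ be normalized, with $n\geq3$ elements. Then $S_A$ is reducible over $k$ if and only if $N\geq n+1$ and $A$ or $A^*$ is one of the sets of Proposition \ref{examples}.
\end{theorem}

\begin{corollary}
For $u\geq1$ and $n\geq3$, the polynomial $h_u(x_1,\dots,x_n)$ is reducible over $k$ exactly in the following cases:
\begin{itemize}
\item $n=3$, and $u+2=q\geq4$, or $u+2=\frac{q^j-1}{q-1}$ with $j\geq3$, or $(p,u)=(2,4)$;
\item $n=4$, $p=2$ and $u+3=2^j$ with $j\geq3$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $A=\{0,\dots,n-2,u+n-1\}$.
\end{proof}

\begin{remark}
The factors of $S_A$ are governed by the monodromy group of the hyperplane sections of the curve $x\mapsto(x^a)_{a\in A}$. Such groups are studied in \cite{BH,Rat,Kad}, and the closest work to ours is that of Kadets \cite{Kad}. Using the classification of finite simple groups, he completes the work of Cohen \cite{Coh} on the Galois groups of generic trinomials; the case $n=3$ of Theorem \ref{main} can be deduced from this. He also treats space curves which are not strange. Our curve is strange when all the exponents but one are congruent modulo $p$. This is the main case below, and it contains families 1 and 2.
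\end{remark}

In Part 2, we use permutation groups to reduce the problem to three kinds of sets $A$. In Part 3, we compute intersection numbers at the singular points of some plane curves. In Part 4, we compare them with B\'ezout's Theorem, as is done in \cite{JMW,HM,Led}, and settle three particular families. In Part 5, we bring all the remaining sets back to these families.

\section{Roots of the generic polynomial}

An \emph{$A$-polynomial} is a linear combination of the $x^a$, $a\in A$. Let $g=\sum_{a\in A}c_ax^a$, where the $c_a$ are indeterminates. It is irreducible and $g'\neq0$, so its set of roots $\Omega$ has $N$ elements. Let $G$ be its Galois group over $k(c_a/c_0 : a\in A)$. For $Y\subset\Omega$, we denote by $G_Y$ the pointwise stabilizer of $Y$.

\subsection{Factors and orbits}

Put $\gamma(x)=(x^a)_{a\in A}$. We call $y_1,\dots,y_j$ \emph{independent} if the vectors $\gamma(y_i)$ are linearly independent.

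\begin{lemma}\label{indep}
For $j\leq n-1$, the independent $j$-tuples of roots of $g$ form one orbit of $G$, and each of them is algebraically independent over $k$. In particular, $G$ is $2$-transitive.
\end{lemma}

\begin{proof}
Such tuples exist because $k(\Omega)$ has transcendence degree $n-1$. Consider the pairs made of an independent $j$-tuple and of an $A$-polynomial, up to a scalar, which vanishes on it. They form a projective bundle over an open subset of affine $j$-space, hence an irreducible variety of dimension $n-1$. Together with $g$, any independent tuple of roots is a generic point of this variety. This proves the first assertion. Finally, two distinct points are independent since $A$ is normalized.
\end{proof}

We fix independent roots $X=(x_1,\dots,x_{n-1})$. Then $g$ is proportional to $V_A(X,x)$, the fixed field of $G_X$ is $k(X)$, and the roots of $S_A(X,x)$ are the elements of $\Omega\setminus X$. By symmetry, $V_A$ is squarefree.

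\begin{lemma}\label{orbits}
The irreducible factors of $S_A$ which involve $x_n$ correspond to the orbits of $G_X$ on $\Omega\setminus X$. If $S_A$ is reducible, there are at least two such orbits, and so $N\geq n+1$.
\end{lemma}

\begin{proof}
The first assertion is Galois theory. If there is only one orbit, then by symmetry each variable occurs in only one irreducible factor. The factors thus define a partition of the variables which is invariant under all permutations. If $S_A$ is reducible, each factor is then a form in one variable, which is impossible.
\end{proof}

\subsection{Jordan sets}

A subset $J$ of $\Omega$ with $|J|\geq2$ is a \emph{Jordan set} if $G_{\Omega\setminus J}$ is transitive on $J$. We need the following classical result \cite[Theorems 13.3 and 13.5]{Wie}.

\begin{theorem}[Jordan, Marggraff]\label{marg}
A primitive group of degree $N$ with a Jordan set of size $2$ is the symmetric group. If it has a Jordan set of size less than $N/2$, it contains the alternating group.
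\end{theorem}

\begin{lemma}\label{jordan}
Assume that some $A$-polynomial $g_0\in k[x]$, viewed as a binary form of degree $N$, has exactly one multiple root in $\PP^1$, of multiplicity $b$. Then $G$ has a Jordan set of size $b$.
\end{lemma}

\begin{proof}
The polynomial $g_0+\sum\varepsilon_ax^a$ is generic. By Hensel's Lemma, it factors over $k[[\varepsilon_a : a\in A]]$ into $N-b$ linear factors and one factor of degree $b$. The hypersurface which it defines is smooth, since $0,N\in A$. So the last factor is irreducible. The Galois group over the fraction field of this ring is the required subgroup of $G$.
\end{proof}

The next lemma is an explicit case of the usual way of producing a transposition (see \cite{BH}).

\begin{lemma}\label{transp}
Assume that one of the following holds:
\begin{itemize}
\item $A$ meets at least three classes modulo $p$;
\item $p=2$, $A$ has at least two elements of each parity, and the even differences of elements of $A$ have greatest common divisor $2$.
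\end{itemize}
Let $L$ be the space of $A$-polynomials divisible by $(x-1)^2$. Then a general element of $L$ has degree $N$, does not vanish at $0$, vanishes at $1$ to order exactly $2$ and has no other multiple root. Consequently, $G$ is the symmetric group and $S_A$ is not reducible.
\end{lemma}

\begin{proof}
The space $L$ is the orthogonal of the plane $P\subset k^A$ spanned by $(1)_a$ and $(a)_a$. No $n-1$ elements of $A$ are all congruent, so $P$ contains no coordinate vector. The hypothesis also shows that $\bigl(\binom a2\bigr)_a\notin P$. This gives the first three properties.

Let $z\neq0,1$. The vectors $(z^a)_a$ and $(az^a)_a$ do not both belong to $P$. Otherwise, $z^a$ would be independent of $a$ in the first case, and $z^2=1$ in the second. So a double root at $z$ imposes at least one condition on $L$. This is enough if $n=3$, since then $\dim L=1$.

If $n\geq4$, choose $b_1<b_2<b_3<b_4$ in $A$, no three of which are congruent. In the determinant with rows $(1),(b_i),(z^{b_i}),(b_iz^{b_i})$, the coefficients of $z^{b_1+b_2}$ and $z^{b_1+b_3}$ are
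$$\pm(b_2-b_1)(b_4-b_3)\quad\text{and}\quad\pm(b_3-b_1)(b_4-b_2).$$
One of them is nonzero. So, for all but finitely many $z$, a double root at $z$ imposes two conditions on $L$. Hence a general element of $L$ has no such root. The last assertion follows from Lemma \ref{jordan}, Theorem \ref{marg} and Lemma \ref{orbits}.
\end{proof}

\begin{lemma}\label{small}
If $S_A$ is reducible, every Jordan set has at least $N/2$ elements.
\end{lemma}

\begin{proof}
Otherwise, $G$ contains the alternating group. By Lemma \ref{orbits}, $G$ is the alternating group and $N=n+1$. There is no Jordan set of size $2$, so $N\geq7$ and $n\geq6$. Any $n-1$ distinct roots are conjugate to $X$, hence algebraically independent. So each factor of $S_A$ involves all the variables, and $S_A$ is a product of two irreducible forms of degree $1$ in each variable. The alternating group on the $n$ variables is perfect, so it fixes both forms. They are therefore multiples of elementary symmetric polynomials. But the dual Jacobi--Trudi formula gives $S_A=e_ie_j-e_{i+1}e_{j-1}$ with $1\leq j\leq i<n$, which is not a monomial in $e_1,\dots,e_n$.
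\end{proof}

\begin{proposition}\label{reduction}
If $S_A$ is reducible then, up to duality, one of the following holds:
\begin{itemize}
\item[(a)] $a_2\equiv\dots\equiv a_n\pmod p$ and $a_{n-1}\leq N/2$;
\item[(b)] $a_2=1$, $p$ divides all the other elements of $A$, and $a_{n-1}\leq N/2$;
\item[(c)] $A=\{0,1,c,c+1\}$ and $p$ divides $c$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{transp}, $A$ meets exactly two classes modulo $p$. Let $a\in A\setminus\{0,N\}$. We say that $a$ has property (R) if the elements of $A$ which are $\geq a$ are not all congruent. We say that it has property (L) if those which are $\leq a$ are not all congruent. At least one of these properties holds.

If $a$ has (R), a general $A$-polynomial divisible by $x^a$ has simple nonzero roots. By Lemmas \ref{jordan} and \ref{small}, and by duality,
$$\text{(R)}\Rightarrow a=1\text{ or }a\geq N/2,\qquad\text{(L)}\Rightarrow a=N-1\text{ or }a\leq N/2.$$
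An element without (L) is a multiple of $p$ and has (R), so it is $\geq N/2$. Dually, an element without (R) is $\leq N/2$. But an element without (L) is smaller than an element without (R), since $A$ meets two classes. So these two kinds of elements do not both occur. Up to duality, every $a$ has (L).

Assume that some element does not have (R), and let $a$ be the smallest one. Then $a_{n-1}$ does not have (R), so $a_{n-1}\leq N/2$. The only possible element of $A$ between $0$ and $a$ is therefore $1$. If there is none, we are in case (a). Otherwise $a\not\equiv1$ by minimality, so $a\equiv0$ and we are in case (b).

Now assume that every $a$ has both properties. Then $A\subset\{0,1,N/2,N-1,N\}$ and, up to duality, $1\in A$. So the two classes are those of $0$ and $1$. If $n=3$, we are in case (a) or (b). Let $n\geq4$. If $N\equiv1$, then $N/2\notin A$ and we are in case (c). If $N\equiv0$, then $a_{n-1}\equiv1$ by (R). As $a_{n-1}\in\{N/2,N-1\}$, this forces $p=2$ and $\gcd(N,a_{n-1}-1)=2$. This contradicts Lemma \ref{transp}.
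\end{proof}

\section{Singularities and intersection numbers}

Let $K$ be an algebraically closed field containing $k$. Let $f=P/Q\in K(x)$, with $P$ and $Q$ coprime. We consider the curve
$$C_f:\quad\frac{P(x)Q(y)-Q(x)P(y)}{x-y}=0$$
in $\PP^1\times\PP^1$. If $(\xi,\eta)$ is a singular point of $C_f$, then $f(\xi)=f(\eta)$ and $f$ is ramified at both $\xi$ and $\eta$.

We fix $q$. A point $\xi$ is \emph{tame} if $f$ has ramification index $q-1$ at $\xi$. It is \emph{wild} if
$$f(\xi+z)=f(\xi)+\alpha z^q+\beta z^{q+1}+\cdots,\qquad\alpha\beta\neq0,$$
and in this case we put $j(\xi)=\beta^q/\alpha^{q+1}$. At a pole, we use $1/f$ instead of $f$. If $f=H^q\rho$, where $H$ has a simple zero at $\xi$ and $\rho,\rho'$ are finite and nonzero at $\xi$, then $\xi$ is wild and
\begin{equation}\label{j}
j(\xi)=\frac{\rho'(\xi)^q}{H'(\xi)^q\rho(\xi)^{q+1}}.
\end{equation}

We write the equation of $C_f$ as a product $UW$. We denote by $m_t$ the multiplicity and by $I_t$ the intersection number at a point $t$ (see \cite{Ful}).

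\begin{proposition}\label{local}
Let $t=(\xi,\eta)$ with $f(\xi)=f(\eta)$. In the cases of Table \ref{tab}, the number $I_t(U,W)$ is as indicated.
\end{proposition}

\begin{table}[h]
\centering
\caption{\label{tab}Intersection numbers on $C_f$}
\medskip
\begin{tabular}{|c|l|c|}
\hline
Type & Description & $I_t(U,W)$\\
\hline
I & $\xi=\eta$ tame & $m_t(U)m_t(W)$, with $m_t(U)+m_t(W)=q-2$\\
\hline
II & one tame, one wild & $0$\\
\hline
IIIa & $\xi=\eta$ wild & $0$\\
\hline
IIIb & $\xi\neq\eta$ wild, $j(\xi)\neq j(\eta)$ & $0$\\
\hline
IIIc & $\xi\neq\eta$ wild, $j(\xi)=j(\eta)$ & $0$ or $q$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
We take local coordinates centered at $t$, and let $F$ be the expansion of $f(x)-f(y)$. In type I, the tangent cone of $C_f$ is $(x^{q-1}-y^{q-1})/(x-y)$, which consists of $q-2$ distinct lines. In type II, the Newton polygon of $F$ is a segment without interior lattice point, so $F$ is irreducible in $K[[x,y]]$.

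For type III, we compare the two lowest homogeneous parts of $F$, following \cite{JMW} and \cite[Section 3]{Led}. After rescaling $x$ and $y$,
$$F=(x-y)^q+(\lambda x^{q+1}-\mu y^{q+1})+\cdots,\qquad\lambda^q=j(\xi),\quad\mu^q=j(\eta).$$
Assume that $F$ is a product of at least two nonunits, of orders $r_1,r_2,\dots$. Their lowest parts are powers of $x-y$, so $\lambda x^{q+1}-\mu y^{q+1}$ is divisible by $(x-y)^{q-\max r_i}$. This form is squarefree. Hence $\lambda=\mu$, and there are exactly two factors, of orders $1$ and $q-1$. This settles IIIb. It also settles IIIa, where $x-y$ is one of the factors.

In type IIIc, if both $U$ and $W$ vanish at $t$, one of them defines a smooth branch $y=\sigma(x)=x+\cdots$. Then $I_t(U,W)$ is the order of $\frac{\partial F}{\partial y}(x,\sigma(x))=-\mu x^q+\cdots$, which is $q$.
\end{proof}

\section{Three particular families}

We use the following fact several times. Let $\alpha,\beta\in k^*$ and let $m\neq0$ be an integer. If $(\alpha x+\beta y)^m$ is a linear combination of $x^m$ and $y^m$, then $m$ is a power of $p$. Indeed, the poles show that $m>0$. If $p^i$ is the largest power of $p$ dividing $m$, then $\binom m{p^i}\neq0$ in $k$, so $m=p^i$.

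\subsection{The sets $\{0,1,N\}$}

In this subsection, the polynomials $h_i$ are in the three variables $x,y,z$.

\begin{lemma}\label{additive}
Let $a\geq2$.
\begin{enumerate}
\item If $z-\kappa x-(1-\kappa)y$ divides $h_{a-2}$ for some $\kappa\in k$, then $a$ is a power of $p$.
\item If $h_{q-1}$ divides $h_{a-2}$, then $1+(q-1)a$ is a power of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $\kappa\neq0,1$ because $V_{\{0,1,a\}}$ is squarefree, and $(\kappa x+(1-\kappa)y)^a=\kappa x^a+(1-\kappa)y^a$.

In the second case, $V_{\{0,1,q+1\}}$ vanishes at $(x^{q-1},y^{q-1},(x+y)^{q-1})$, and so does its multiple $V_{\{0,1,a\}}$. This means that $(x+y)^m=x^m+y^m$ for $m=1+(q-1)a$. So $m$ is a power of $p$. As $m\equiv1\pmod{q-1}$, it is a power of $q$.
\end{proof}

\begin{theorem}\label{three}
If $h_{N-2}(x,y,z)$ is reducible, then one of the following holds:
\begin{enumerate}
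\item $N$ is a power of $p$, and $h_{N-2}$ is the product of the forms $z-\kappa x-(1-\kappa)y$, $\kappa\in\F_N\setminus\{0,1\}$;
\item $p=2$ and $N=6$;
\item $N=qd+1$ with $d\geq2$, and $h_{N-2}=h_{q-1}U$, where both factors are irreducible and $U(0,y,1)$ is a $q$-th power.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{transp}, $N=qd+\epsilon$ with $\epsilon\in\{0,1\}$ and $p\nmid d$. We have
$$h_{N-2}(x,y,1)=\frac{f(x)-f(y)}{x-y},\qquad f=\frac{x^\epsilon(x^d-1)^q}{x-1},\qquad f'=-\frac{(x^d-1)^q}{(x-1)^2}.$$
The point $1$ is tame, the $d-1$ other $d$-th roots of unity are wild, and $f$ has no other finite ramification point. So a singular point with $z\neq0$ has no zero coordinate. By symmetry, the curve $h_{N-2}=0$ of $\PP^2$ is smooth along $xyz=0$.

By \eqref{j}, $j(\xi)$ is a constant multiple of $\xi^q(\xi-1)^{1-q}$ if $\epsilon=0$, and of $\xi^{-1}(\xi-1)^{1-q}$ if $\epsilon=1$. Both functions have degree $q$. Let $h_{N-2}=UW$ be a nontrivial factorization, and let $\tau$ be the number of points of type IIIc where $U$ and $W$ meet. Then
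\begin{equation}\label{tau}
\tau\leq(d-1)\min(q-1,d-2).
\end{equation}

Let $\mu$ and $\nu$ be the multiplicities of $U$ and $W$ at $(1,1,1)$, so that $\mu+\nu=q-2$. We have
$$U(1,y,1)W(1,y,1)=y^\epsilon(y-1)^{q-2}\prod_{\eta\text{ wild}}(y-\eta)^q.$$
Each point $(1,\eta)$ is of type II, so it lies on only one of the two curves. If $\epsilon=1$, we call $W$ the factor which vanishes at $(1,0,1)$. Then
$$\deg U=\mu+qi,\qquad\deg W=\nu+qi'+\epsilon,\qquad i+i'=d-1,$$
with $i,i'\geq0$. B\'ezout's Theorem gives
\begin{equation}\label{bez}
(\mu+qi)(\nu+qi'+\epsilon)=\mu\nu+q\tau.
\end{equation}

Assume that $\epsilon=0$. If $i=0$ or $i'=0$, one factor is a union of lines through $(1,1,1)$. By Lemma \ref{additive}, $N$ is a power of $p$, and we are in case 1. Otherwise $d\geq3$ and
$$\tau=\mu i'+\nu i+qii'\geq q-2+q(d-2)=q(d-1)-2.$$
By \eqref{tau}, this gives first $d=3$ and then $q=2$. We are in case 2.

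Assume that $\epsilon=1$. Modulo $q$, equation \eqref{bez} gives $\mu=0$. So $i\geq1$ and $\tau=i(q-1+qi')$. By \eqref{tau}, $qii'\leq(q-1)i'$, hence $i'=0$. Thus, in every factorization, $\deg W=q-1$. It follows that $U$ and $W$ are irreducible. Their degrees are different, so both are symmetric, and we can take them monic in each variable.

We have $h_{N-2}(0,y,1)=(y-1)^{q-1}\prod_\eta(y-\eta)^q$, and the points $(0,\eta,1)$ are smooth. As $\deg W<q$, we get $W(0,y,1)=(y-1)^{q-1}=h_{q-1}(0,y,1)$, and $U(0,y,1)$ is a $q$-th power. By symmetry, $xyz$ divides $W-h_{q-1}$. Both $W$ and $h_{q-1}$ have multiplicity $q-2$ at $(1,1,1)$. A nonzero quotient would have degree $q-4$ and multiplicity at least $q-2$ at this point. So $W=h_{q-1}$.
\end{proof}

\subsection{The sets $\{0,1,2,N\}$}

\begin{theorem}\label{four}
If $h_{N-3}(x,y,s,t)$ is reducible, then $p=2$ and $N$ is a power of $2$.
\end{theorem}

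\begin{proof}
By Lemma \ref{transp}, $p=2$ and $N=2l$. Assume that $l$ is not a power of $2$ and that $h_{N-3}=UW$ with $U,W$ nonconstant. The surfaces $U=0$ and $W=0$ meet along a curve of $\PP^3$. By symmetry, we can assume that $s/t$ is not constant on some component of this curve. Let $K$ be the algebraic closure of $k(s,t)$. Then $U$ and $W$ have a common zero $(\xi,\eta)\in K^2$.

Put $R=(x-s)(x-t)$ and let $H=x^l+\alpha x+\beta$ be the trinomial which vanishes at $s$ and $t$. The elements $\alpha,\beta$ are algebraically independent, so $H$ is separable. Over $K$, the curve $h_{N-3}=0$ is $C_f$ with $f=H^2/R$. Since $f'=(s+t)H^2/R^2$, both $\xi$ and $\eta$ are roots of $H/R$. They are wild for $q=2$. By Proposition \ref{local} and \eqref{j},
$$\xi\neq\eta\quad\text{and}\quad R(\xi)H'(\xi)^2=R(\eta)H'(\eta)^2.$$

If $l$ is even, then $H'=\alpha$ and we get $s+t+\xi+\eta=0$. In this case, we call these four roots $y_1,\dots,y_4$ and we put $m=l$. If $l$ is odd, then $xH'(x)=\beta$ at each root of $H$, and we get $1/s+1/t+1/\xi+1/\eta=0$. In this case, we call these four inverses $y_1,\dots,y_4$ and we put $m=1-l$.

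In both cases, $m$ is even, nonzero and not a power of $2$. The $y_i$ are distinct, their sum is $0$, and $y_i^m=by_i+b'$ where $\{b,b'\}=\{\alpha,\beta\}$. The derivation $b\,\partial/\partial b'$ extends to the splitting field of $H$ and sends each $y_i$ to $1$.

Let $E$ be the set of integers $r$ such that $\sum y_i^r=0$. It contains $m$. If $r\in E$ is even, then $r/2\in E$. If $r\in E$ is odd, the derivation shows that $r-1\in E$. So $E$ is stable under $r\mapsto\lfloor r/2\rfloor$. Hence it contains $-1$ or some $2^i+1$ with $i\geq1$.

The first case is impossible, because
$$y_1y_2y_3y_4\sum y_i^{-1}=(y_1+y_2)(y_1+y_3)(y_2+y_3)\neq0.$$
In the second case, put $v=y_1+y_2$ and $w=y_1+y_3$. Then $v^{2^i}w+vw^{2^i}=0$, so $\kappa=w/v$ belongs to $\F_{2^i}\setminus\{0,1\}$. We get $y_3=(1+\kappa)y_1+\kappa y_2$, and therefore $y_3^m=(1+\kappa)y_1^m+\kappa y_2^m$. Since $y_1$ and $y_2$ are algebraically independent, $m$ is a power of $2$, a contradiction.
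\end{proof}

\subsection{The sets $\{0,1,c,c+1\}$}

\begin{theorem}\label{cross}
Let $A=\{0,1,c,c+1\}$, where $c=qd$ and $p\nmid d$. If $S_A$ is reducible, then $d=1$.
\end{theorem}

\begin{proof}
We call the variables $x,y,s,t$. The equation $V_A=0$ says that they have the same cross-ratio as their $c$-th powers. So, over the algebraic closure of $k(s,t)$, the curve $S_A=0$ is $C_f$ with
$$f=\frac{(x^d-s^d)^q\,(x-t)}{(x^d-t^d)^q\,(x-s)}.$$
It has bidegree $(c-2,c-2)$ and contains no horizontal or vertical line. The function $f$ is unramified outside its zeros and poles, including at $x=\infty$. The points $s$ and $t$ are tame. The points $\zeta s$ and $\zeta t$, with $\zeta^d=1$ and $\zeta\neq1$, are wild.

By \eqref{j}, $j(\zeta s)$ equals $\zeta^q(\zeta-1)^{1-q}(\zeta s-t)^{-q-1}$ up to a factor independent of $\zeta$. These elements of $k(s,t)$ are distinct, and the same holds for the $j(\zeta t)$. So there is no point of type IIIc.

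By Lemma \ref{orbits}, we can write $S_A=UW$, where $U$ and $W$ have bidegrees $(u,u')$ and $(w,w')$ with positive entries. These curves meet only at $(s,s)$ and $(t,t)$. Let $\mu_1,\mu_2$ and $\nu_1,\nu_2$ be their multiplicities at these two points. B\'ezout's Theorem in $\PP^1\times\PP^1$ gives
$$uw'+u'w=\mu_1\nu_1+\mu_2\nu_2.$$
We have $\mu_i\leq\min(u,u')$ and $\nu_i\leq\min(w,w')$. Hence $\mu_i=u=u'$ and $\nu_i=w=w'$. So $c-2=u+w=\mu_1+\nu_1=q-2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We assume that $S_A$ is reducible, and we apply Proposition \ref{reduction}. In case (c), Theorem \ref{cross} shows that $A$ is in family 3.

So we are in case (a) or (b). We put $e=0$ in case (a) and $e=1$ in case (b); the elements of $A\setminus\{e\}$ are all congruent modulo $p$. We put $A^-=A\setminus\{N\}$. The elements of $A^-$ are not all congruent, and $N-a_{n-1}\geq N/2$.

If $A^-=\{0,\dots,n-2\}$, then $n\leq4$, and we conclude by Theorems \ref{three} and \ref{four} and Lemma \ref{additive}. So we assume that $A^-\neq\{0,\dots,n-2\}$. Then the leading coefficient of $S_A$ in $x_n$, which is $S_{A^-}$, is not constant.

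\subsection{A complete symmetric factor}

Consider the valuation of $k(c_a/c_0 : a\in A)$ defined by $c_N=0$. For each of its extensions to the splitting field of $g$, consider the set of roots with negative valuation. Let $\mathcal J$ be the family of these sets; it is stable under $G$.

The reduction of $g$ is a generic $A^-$-polynomial, so it is separable. The other $N-a_{n-1}$ roots have valuation $-1/(N-a_{n-1})$. So the inertia group permutes the latter transitively and fixes the former. Thus the members of $\mathcal J$ are Jordan sets with at least $N/2$ elements.

\begin{lemma}\label{monic}
Let $P$ be an irreducible factor of $S_A$ which involves $x_n$ and whose leading coefficient in $x_n$ is not constant. Then the roots of $P(X,x)$ include a member of $\mathcal J$.
\end{lemma}

\begin{proof}
Take the valuation of $k(X)$ defined by a prime factor of the leading coefficient, and extend it to $k(\Omega)$. By Gauss's Lemma, some root $y$ of $P(X,x)$ has negative valuation. Rescale $g$ so that its reduction $\bar g$ is defined and nonzero. Then $\bar g$ is an $A^-$-polynomial. It vanishes at the reductions of the $x_i$, which generate a field of transcendence degree $n-2$. So the ratios of its $n-1$ coefficients are algebraically independent, and our valuation lies above the one defined by $c_N=0$. The corresponding $J\in\mathcal J$ contains $y$ and is disjoint from $X$. Since $J$ is a Jordan set, it is contained in the orbit of $y$ under $G_X$.
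\end{proof}

Let $m$ be the largest integer such that any $m$ distinct roots of $g$ are independent. We have $2\leq m\leq n-1$, and $G$ is $m$-transitive by Lemma \ref{indep}. To each set $Y$ of $m$ roots, we attach a \emph{block} $B(Y)\supset Y$:
\begin{itemize}
\item if $m<n-1$, it is the set of $y\in\Omega$ such that $\gamma(y)$ lies in the span of $\gamma(Y)$;
\item if $m=n-1$, it is the complement of the union of the members of $\mathcal J$ which are disjoint from $Y$.
\end{itemize}
In both cases, $\gamma(B(Y))$ lies in the span of $\gamma(Y)$. All the blocks have the same size $s$. If $Y'\subset B(Y)$, then $B(Y')\subset B(Y)$, and so $B(Y')=B(Y)$.

\begin{lemma}\label{blocks}
We have $m<s<N$, and for $Y=(x_1,\dots,x_m)$,
$$\prod_{y\in B(Y)\setminus Y}(z-y)=h_{s-m}(x_1,\dots,x_m,z).$$
\end{lemma}

\begin{proof}
First assume that $m<n-1$. Then $s>m$ by the choice of $m$, and $s<N$ because $B(Y)\cap X=Y$. Two distinct blocks through $m-1$ given roots have no other common point. So $2s-m+1\leq N$, and $s-m<N/2$.

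Now assume that $m=n-1$. Any $n-1$ roots are algebraically independent, so each factor of $S_A$ involves all the variables. One of them has a nonconstant leading coefficient. By Lemma \ref{monic}, some member of $\mathcal J$ is disjoint from $X$, so $s<N$. Any two such members meet, because of their size. Hence their union is one orbit of $G_X$. There is another orbit by Lemma \ref{orbits}, so $s>m$.

In both cases, $B(Y)\setminus Y$ is a union of orbits of $G_X$ on $\Omega\setminus X$, and it contains no member of $\mathcal J$. By Lemma \ref{monic}, the product $U$ of the statement is a polynomial factor of $S_A(X,z)$, homogeneous of degree $s-m$. Its roots are algebraic over $k(Y)$, so $U\in k[x_1,\dots,x_m,z]$.

The generic points of the hypersurface $U=0$ are given by the $(m+1)$-tuples of distinct roots which lie in a block. So a permutation of the $m+1$ variables multiplies $U$ by a constant. For the transposition of $x_1$ and $x_2$, this constant is $1$, as $U$ is monic in $z$. Hence $U$ is symmetric.

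Put $T=(x_1,\dots,x_{m-1})$, $x=x_m$, $r=s-m+1$ and
$$F(x,z)=(z-x)U(T,x,z)=\sum_if_i(x)z^i,\qquad f_i\in k[T][x].$$
The roots of $F(x,z)$ are the $r$ elements $y$ of $B(Y)\setminus T$. For each of them, $T$ and $y$ define the same block as $Y$. So $F(y,z)=F(x,z)$, that is, $f_i(y)=f_i(x)$ for all $i$. For $i\geq1$ we have $\deg f_i<r$, so $f_i$ does not depend on $x$. Since $F(x,x)=0$, we get $F(x,z)=\chi(z)-\chi(x)$ with $\chi\in k[T][z]$.

Therefore the coefficient of a monomial of $U$ does not change when a factor $x$ is replaced by $z$. By symmetry, all the monomials of degree $s-m$ have the same coefficient, which is $1$.
\end{proof}

We keep the notation $T$ and $r\geq2$, and we can take $\chi(z)=h_r(T,z)$. Put $\Pi(z)=\prod_{i<m}(z-x_i)$. Then $\chi$ is the quotient of $z^s$ by $\Pi$. So $\Pi\cdot(\chi-c)$ is a $\{0,\dots,m-1,s\}$-polynomial for every $c\in k(T)$.

\begin{lemma}\label{composite}
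For every subset $C$ of $A$ with $m$ elements, $f_C(z)=V_C(T,z)/\Pi(z)$ is a polynomial in $\chi(z)$ with coefficients in $k(T)$.
\end{lemma}

\begin{proof}
The $f_C$ have no common zero $y$. Indeed, if $y\notin T$, then $\gamma(y)$ would lie in the span of $\gamma(T)$, and $T,y$ would be $m$ dependent roots of $g$. If $y\in T$, then $\gamma'(y)$ would lie in this span, and $y$ would be a double root of $g$.

The conjugates of $x=x_m$ over $k(T,\chi(x))$ are the $r$ distinct elements $y$ of $B(Y)\setminus T$. For each of them, $\gamma(y)$ lies in the span of $\gamma(T)$ and $\gamma(x)$. So the vectors $(f_C(y))_C$ and $(f_C(x))_C$ are proportional. Hence the ratios of the $f_C$ are rational functions of $\chi$. We can thus write $f_C=\lambda\Psi_C(\chi)$, where the polynomials $\Psi_C$ have no common zero and $\lambda\in k(T)(z)$. Then $\lambda$ has neither zeros nor poles in the affine line, so it is constant.
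\end{proof}

\subsection{The case where $m=2$}

Let $a\in A$ with $a\geq2$. By Lemma \ref{composite} for $C=\{0,a\}$, $h_{a-1}(x_1,z)$ is a polynomial in $h_{s-1}(x_1,z)$. Taking divided differences in $z$, we see that $h_{s-2}$ divides $h_{a-2}$, in three variables. For $a=N$, this is a nontrivial factor, since $2<s<N$. So we can apply Theorem \ref{three}.

In case 1 of that theorem, $h_{s-2}$ has a factor $z-\kappa x-(1-\kappa)y$. By Lemma \ref{additive}, $A$ is in family 1.

Case 2 is impossible. Indeed, the irreducible factors of $h_4$ in $k[e_1,e_2,e_3]$ are $e_1^2+\omega e_2$ and $e_1^2+\omega^2e_2$, whereas $h_2=e_1^2+e_2$.

In case 3, $h_{s-2}$ is $h_{q-1}$ or $U$. It cannot be $U$, because $h_{q(d-1)}(0,y,1)$ has simple roots. So $s=q+1<N$, and $A$ is in family 2 by Lemma \ref{additive}.

\subsection{The case where $m\geq3$}

Choose $C\subset A\setminus\{e\}$ with $m$ elements, and let $a$ be its smallest element. Then $V_C(T,z)$ is the product of $z^a$ and of a polynomial in $z^p$. So, modulo $p$, the order of $f_C$ at a point $y$ is
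$$-1\ \text{ if }y\in T,\qquad a\ \text{ if }y=0,\qquad0\ \text{ otherwise.}$$
On the other hand, by Lemma \ref{composite}, $f_C$ has the same order at any two simple zeros of a polynomial $\chi-c$.

Assume that $p$ is odd, or $m\geq4$, or $s$ is odd. Then the set $\{0,\dots,m-1,s\}$ satisfies the hypothesis of Lemma \ref{transp}. Let $P=\Pi\cdot(\chi-\chi(x_1))$. The polynomial $P(x_1z)$ belongs to the space $L$ of that lemma, of projective dimension $m-2$. It vanishes at the $m-2$ algebraically independent elements $x_i/x_1$, $1<i<m$, so it is generic in $\PP(L)$. Hence $\chi-\chi(x_1)$ has simple zeros, and its $r-1\geq1$ zeros other than $x_1$ lie outside $T\cup\{0\}$. This gives $-1\equiv0\pmod p$, which is absurd.

So $p=2$, $m=3$ and $s$ is even. We have $\Pi\cdot(\chi-\chi(0))=z(z^{s-1}+\alpha z+\beta)$. The trinomial vanishes at $x_1$ and $x_2$, so it is generic and its roots are simple and nonzero. Hence $\chi-\chi(0)$ has a simple zero at $0$, and another one outside $T\cup\{0\}$. It follows that $a$ is even. So we are in case (b), and $0,1\in A$.

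Let $b\in A$ with $b\geq3$. We apply Lemma \ref{composite} to $\{0,1,b\}$ and take divided differences. We find that $h_{s-3}$ divides $h_{b-3}$, in four variables. So $b\geq s$, and if $b>s$, then $b$ is a power of $2$ by Theorem \ref{four}. In particular, $N$ is a power of $2$.

It remains to show that $s$ is a power of $2$. The polynomial $V_{\{0,1,2,N\}}$ is invariant when the same $c\in k$ is added to its four variables. These translations form a connected group and preserve the terms of highest degree, so they fix each factor. In particular, they fix $V_{\{0,1,2,s\}}$. But its translate is
$$\sum_{i=3}^s\binom si c^{s-i}V_{\{0,1,2,i\}}.$$
So $\binom si$ is even for $3\leq i<s$. Since $s\geq4$, Lucas's Theorem shows that $s$ is a power of $2$. Thus $A$ is in family 1, and Theorem \ref{main} is proved. \hfill$\Box$

\end{document}
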